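\documentclass[11pt,english]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Trig}{\mathcal{R}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Herm}{\textup{H}}
\newcommand{\Unit}{\mathbf{1}}
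\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\capa}{cap}

\title{On the Decomposition of States into Characters:\\
The Moment Property is not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An ordered commutative $^*$-algebra has the moment property if each of its
  states is an integral of algebraic characters. This article determines the exact
  complexity of that property for finitely presented algebras. Already for one
  polynomial equation and one polynomial inequality, the parameters for which it holds
  in a one-parameter family can form an arbitrary coanalytic subset of $[0,1]$.
  So the moment property is not a Borel condition on the coefficients, and it is
  $\Pi^1_1$-complete for integer coefficients. As a consequence, no countable ordinal
  bounds the number of sequential closures needed to close a finitely generated
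  preordering. Without the inequality, the moment property says that all pure states
  are characters, and every $G_\delta$-subset of $[0,1]$ is shown to occur in this case.
  The main tool is an estimate of the negative values of a state by a capacity.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $\A$ be a finitely generated commutative unital $^*$-algebra over $\CC$.
An \emph{algebraic state} on $\A$ is a linear functional $\omega$ with $\omega(\Unit)=1$
and $\omega(a^*a)\ge0$ for all $a\in\A$. It is \emph{pure} if it is an extreme point of the
set of algebraic states, and an \emph{algebraic character} if it is multiplicative.
It is a \emph{moment functional} if it is the integral of the algebraic characters with
respect to some positive Borel measure. Given a Hermitian $g\in\A$, a \emph{state of $(\A,g)$}
is an algebraic state that also fulfils $\omega(g\,a^*a)\ge0$ for all $a\in\A$.
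Following \cite{schm2003,schm2017}, $(\A,g)$ has the \emph{moment property} if all its
states are moment functionals. For $g=0$ this holds if and only if every pure algebraic
state is a character (Proposition~\ref{prop:pure}).

One would like to know which algebras have this property. Sch\"otz \cite{schoetz1} asked
when pure states are characters, motivated among other things by the decomposition of
states of classical observable algebras into characters. Schm\"udgen
\cite[Section~3]{schm2017} lists the characterization of the finitely generated algebras
with the moment property, for $g=0$, as an important open problem.

Many partial answers are known. The moment property fails for polynomials in two variables
\cite{bcj,schm1979}. On the analytic side, pure states are characters under assumptions of
boundedness \cite{bucy}, under a growth condition of Stieltjes type \cite{schoetz1}, and on
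radical ordered $^*$-algebras \cite{schoetz2}. On the geometric side, the moment property
holds for compact semialgebraic sets \cite{schm1991}, and it can be checked on the fibres of
bounded polynomials \cite{schm2003,schm2017}. For algebraic curves there is a complete
classification \cite{scheiderer2003,plaumann}. In higher dimensions, degree bounds for sums of
squares are an obstruction \cite{scheiderer2005}, and Mondal and Netzer \cite{mondal} found
sets to which neither this obstruction nor the fibre theorem applies.

The main Theorem~\ref{thm:main} shows that these results cannot be completed to a general
criterion. Write $\A_h=\CC[v_1,\dots,v_d]/(h)$ for a real polynomial $h$ in Hermitian
variables. There are a fixed $d$ and a fixed $g$ such that the sets
\begin{equation*}
  \big\{\,\lambda\in[0,1] \;\big|\; (\A_{h_\lambda},g)\text{ has the moment property}\,\big\}\,,
\end{equation*}
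where $h_\lambda$ depends polynomially on $\lambda$, are \emph{exactly the coanalytic
subsets of $[0,1]$}. This is much stronger than undecidability. An undecidable property
can still have a good characterization, say by the absence of certain subvarieties, or by the
existence of certain identities for all $\epsilon>0$. But every condition that is built from
semialgebraic statements by quantifiers over degrees and other countable data is Borel.
For the moment property, a quantifier like ``for all states'' is therefore unavoidable.
Two consequences are that no growth condition on states, however weak, suffices to test the
moment property (Corollary~\ref{cor:growth}), and that the iterated sequential closures of
finitely generated preorderings, studied in \cite{netzer,cmn}, can continue to grow beyond any
given countable ordinal (Corollary~\ref{cor:ordinal}).

The second part of Theorem~\ref{thm:main} concerns $g=0$: \emph{every $G_\delta$-subset of
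$[0,1]$} is the set of those $\lambda$ for which all pure algebraic states of
$\A_{h_\lambda}$ are characters, for a suitable family. So neither the coincidence of pure
states and characters nor its failure can in general be witnessed by finite algebraic data
(Example~\ref{ex:cantor}). In this case we only obtain a lower bound for the complexity, and
it remains open whether the property is Borel.

The proof uses an algebra of functions on a torus with tangent lines attached to it,
and with one further line that joins two of its points. A state on this algebra is a moment
functional if a certain capacity between the two points vanishes. Several ideas are borrowed.
The obstruction caused by a loop of lines is known from Plaumann's work on reducible curves
\cite{plaumann}. Lemma~\ref{lem:corrugation} uses rapid oscillations in the manner of Nash
\cite{nash}, and Lemma~\ref{lem:boas} is a variant of a theorem of Boas \cite{boas}.
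The simulation of Turing machines by affine maps goes back to \cite{moore}, with a record of
the history as in \cite{bennett}. Infinite computations along polygonal paths of finite length
appear in \cite{asarin,bournez}, and the use of recurrence to reach the class $\Sigma^1_1$
in \cite{harel}.

Section~\ref{sec:defs} collects some general facts on the moment property.
Section~\ref{sec:tangent} introduces the algebra of tangent lines, proves the capacity
estimate and constructs states that are not moment functionals. In Section~\ref{sec:machines}
the moment property of certain quotients of this algebra is expressed by the runs of a machine.
Section~\ref{sec:main} contains the main theorem and its consequences.

\textbf{Notation}:
All $^*$-algebras are complex, commutative and unital, and $\A_\Herm$ is the real algebra of
Hermitian elements of $\A$. We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$, and
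$\alpha|n$ for the first $n$ terms of a sequence $\alpha$. A subset of a Polish space is
\emph{analytic} if it is a continuous image of a Borel subset of a Polish space, and
\emph{coanalytic} if its complement is analytic. There are coanalytic subsets of $[0,1]$ that
are not Borel \cite{kechris}. The symbols $\Pi^1_1$ and $\Pi^0_2$ always denote the effective
(lightface) versions of the classes of coanalytic sets and $G_\delta$-sets \cite{moschovakis}.

\section{The moment property}
\label{sec:defs}
The states of $(\A,g)$ are the normalized functionals that are nonnegative on the preordering
of $\A_\Herm$ generated by $g$. They are the states of an abstract $O^*$-algebra in the sense of
\cite[Section~2]{schoetz1}. Note that the moment property, called (MP) in \cite{schm2017}, does
not ask for a representing measure that is supported on $\{g\ge0\}$. That would be the strong
moment property. For $g=0$ there is no difference.

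We will use Haviland's theorem \cite{haviland}: an algebraic state $\omega$ on a finitely
generated $\A$ is a moment functional if and only if $\omega(a)\ge0$ for every $a\in\A_\Herm$
that is nonnegative under all algebraic characters. Moreover, if $k\in\A_\Herm$ and
$\omega(k^2)=0$, then $\omega$ vanishes on the ideal $(k)$ by the Cauchy--Schwarz inequality,
and every representing measure is supported on $\{k=0\}$. So it does not matter whether such
an $\omega$ is regarded as a functional on $\A$ or on $\A/(k)$.

The next result is a known consequence of extremal decomposition, see \cite{borchers}.
Here is a short proof that uses Choquet's caps.
\begin{proposition} \label{prop:pure}
  Let $\A$ be finitely generated. Then $(\A,0)$ has the moment property if and only if every
  pure algebraic state on $\A$ is a character.
\end{proposition}
\begin{proof}
  Let $\omega$ be pure with representing measure $\mu$, and let $a\in\A_\Herm$. If $a$ were not
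  $\mu$-almost everywhere constant, then the restrictions of $\mu$ to $\{a>\omega(a)\}$ and to
  its complement would give a nontrivial convex decomposition of $\omega$. So $a=\omega(a)$
  almost everywhere for every $a$, and $\omega$ is multiplicative.

  Now assume that the moment property fails. There are an algebraic state $\omega$ and an
  $a\in\A_\Herm$, nonnegative under all characters, with $\omega(a)<0$. Let $(b_n)$ be a basis of
  $\A_\Herm$. For functionals $\rho$ that are nonnegative on Hermitian squares put
  $\Phi(\rho)=\sum_n c_n\rho(\Unit+b_n^2)$, where the $c_n>0$ are so small that $\Phi(\omega)\le1$.
  The set $\{\Phi\le1\}$ is convex and weak-$^*$-compact, so $\rho\mapsto\rho(a)$ attains its
  negative minimum at an extreme point $\rho$ of this set, and $\Phi(\rho)=1$. If
  $\rho=\rho_1+\rho_2$ with nonzero positive functionals $\rho_i$, then $\rho$ is a convex
  combination of the $\rho_i/\Phi(\rho_i)$, so both $\rho_i$ are multiples of $\rho$. Hence
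  $\rho/\rho(\Unit)$ is pure. It is negative on $a$ and thus not a character.
\end{proof}
\begin{proposition} \label{prop:upper}
  Among the pairs $(g,h)$ of real polynomials in $d$ variables of degree at most $D$, those for
  which $(\A_h,g)$ has the moment property form a $\Pi^1_1$-set, uniformly in $d$ and $D$.
  In particular, they form a coanalytic set.
\end{proposition}
\begin{proof}
  The moment property fails if and only if there exist a real multisequence, viewed as a linear
  functional $\omega$ on the polynomials, and a real polynomial $a$, such that $\omega$ defines
  a state of $(\A_h,g)$, $a\ge0$ on $\{h=0\}$ and $\omega(a)<0$. For each degree of $a$, this is a
  computable list of semialgebraic conditions by the Tarski--Seidenberg theorem.
\end{proof}

\section{Tangent lines and capacity}
\label{sec:tangent}
Let $V=(\RR/2\pi\ZZ)^N$ with coordinates $x_1,\dots,x_N$ and partial derivatives $\partial_j$.
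Let $\Trig$ be the $^*$-algebra of trigonometric polynomials on $V$, and fix two different points
$x_+,x_-\in V$. The variable $t$ is Hermitian.
\begin{definition}
  The \emph{algebra of tangent lines} $\B$ is the $^*$-algebra of all tuples
  \begin{equation*}
    F=(F_V,F_0,F_1,\dots,F_N)\in\Trig\times\CC[t]\times\Trig[t]^N
  \end{equation*}
  with componentwise operations that fulfil
  \begin{equation} \label{eq:glue}
    F_0(\pm1)=F_V(x_\pm)
    \qquad\text{and}\qquad
    F_j\equiv F_V+t\,\partial_jF_V \pmod{t^2}\quad\text{for }j=1,\dots,N\,.
  \end{equation}
  The $^*$-algebra $\B^\infty$ is defined in the same way with $C^\infty(V)$ in place of $\Trig$.
\end{definition}
These are algebras by the Leibniz rule. Write $[p]_j$ for the tuple whose $j$-th component is
$p$ and whose other components are zero. It fulfils \eqref{eq:glue} if $j\ge1$ and $t^2$ divides
$p$, or if $j=0$ and $t^2-1$ divides $p$. For a function $a$ on $V$, let $\hat a$ be the tuple with
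\begin{equation*}
  \hat a_V=a\,,\qquad
  \hat a_0=\tfrac{1-t}{2}\,a(x_-)+\tfrac{1+t}{2}\,a(x_+)\,,\qquad
  \hat a_j=a+t\,\partial_ja\quad(j\ge1)\,.
\end{equation*}
Every element of $\B$ or $\B^\infty$ is uniquely of the form $\hat a+\sum_{j=0}^N[p_j]_j$.
A special role will be played by
\begin{equation*}
  f:=\Unit+[t^2-1]_0\,,
\end{equation*}
for which $f_0=t^2$ and all other components are $1$. Every algebraic character $\chi$ fulfils
$\chi(f)\ge0$. This is clear if $\chi([t^2-1]_0)=0$, and follows otherwise from
$f\,[t^2-1]_0^2=[t^3-t]_0^2$.
\begin{lemma} \label{lem:generators}
  The algebra $\B$ has $6N+1$ Hermitian generators. If all $\E^{\I x_j}$ take values in $\QQ(\I)$
  at $x_\pm$, then the generators can be chosen such that their ideal of relations is generated by
  rational polynomials, and such that every Hermitian element with coefficients in $\QQ(\I)$ is a
  rational polynomial in them.
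\end{lemma}
\begin{proof}
  Put $\zeta_j=\widehat{\E^{\I x_j}}$. Let $\B'$ be generated by $[t^2-1]_0$ and, for $j\ge1$, by
  $[t^2]_j$, $[t^3]_j$ and the real and imaginary parts of $\zeta_j$ and $[t^2\E^{\I x_j}]_j$.
  Fix $j\ge1$ and consider the space of all $b\in\Trig$ with $[b\,t^l]_j\in\B'$ for all $l\ge2$.
  It contains $1$, and multiplication with $\zeta_i$ and $\zeta_i^*$ shows that it is stable under
  multiplication with $\E^{\pm\I x_i}$ for $i\neq j$. The same holds for $i=j$ due to
  \begin{equation*}
    [\E^{\I x_j}b\,t^l]_j=\zeta_j\,[b\,t^l-\I b\,t^{l+1}]_j-[t^2\E^{\I x_j}]_j\,[b\,t^l]_j
  \end{equation*}
  and the conjugate identity. So this space is $\Trig$. As $x_+\neq x_-$, the $0$-th component of
  some $\zeta_j$ has degree one, so $\B'$ also contains all $[p]_0$. Finally, $F\mapsto F_V$ maps
  $\B'$ onto $\Trig$, hence $\B'=\B$. Under the additional assumption the whole argument works over
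  $\QQ(\I)$, which gives the second statement.
\end{proof}
Say that a sequence in $\B^\infty$ \emph{converges} if the degrees in $t$ are bounded and all
coefficients converge in $C^\infty(V)$ or in $\CC$, respectively. The algebraic operations preserve
convergence. By Fourier expansion of $a$ and of the coefficients of the $p_j$, every element
$\hat a+\sum_j[p_j]_j$ of $\B^\infty$ is the limit of a sequence in $\B$.
\begin{lemma} \label{lem:extension}
  Let $g\in\B_\Herm$. Every state $\omega$ of $(\B,g)$ extends uniquely to a linear functional on
  $\B^\infty$ that preserves limits. The extension, again denoted by $\omega$, fulfils
  $\omega(F^*F)\ge0$ and $\omega(gF^*F)\ge0$ for all $F\in\B^\infty$.
\end{lemma}
\begin{proof}
  For $n\in\ZZ^N$ and $e=\E^{\I n\cdot x}$ we have
  \begin{equation*}
    \hat e^*\hat e=\Unit+\tfrac14\abs{e(x_+)-e(x_-)}^2\,[t^2-1]_0+\sum\nolimits_{j=1}^N n_j^2\,[t^2]_j\,.
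  \end{equation*}
  The Cauchy--Schwarz inequality gives $\abs{\omega(\hat e)}\le C(1+\abs{n})$ with $C$ independent
  of $n$, and likewise $\abs{\omega([e\,t^l]_j)}^2\le\omega([t^{2l}]_j)$ for $j\ge1$ and $l\ge2$.
  So $a\mapsto\omega(\hat a)$ and $b\mapsto\omega([b\,t^l]_j)$ are given by distributions on $V$.
  These define the extension, and the inequalities pass to limits.
\end{proof}
If $q$ vanishes only to first order at $t=0$, then $[q]_j$ is not in $\B^\infty$. Nevertheless, its
Hermitian square is a limit of Hermitian squares:
\begin{lemma} \label{lem:corrugation}
  Let $j\ge1$ and $q\in t\,C^\infty(V)[t]$. Then there are $Q_n\in\B^\infty$ such that $Q_n^*Q_n$
  converges to $[q^*q]_j$.
\end{lemma}
\begin{proof}
  Write $q=\beta t+q'$ with $\beta\in C^\infty(V)$ and $q'$ divisible by $t^2$. Put
  $a_n=\E^{\I nx_j}\beta/(\I n)$ and $Q_n=\hat a_n+[\E^{\I nx_j}q']_j$. Then
  \begin{equation*}
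    (Q_n)_j=\E^{\I nx_j}\Big(q+\frac{\beta+t\,\partial_j\beta}{\I n}\Big)
    \qquad\text{and}\qquad
    (Q_n)_i=\E^{\I nx_j}\,\frac{\beta+t\,\partial_i\beta}{\I n}
  \end{equation*}
  for $i\notin\{0,j\}$. The oscillating factor cancels in these components of $Q_n^*Q_n$ and in
  $\abs{a_n}^2$. The polynomial $(Q_n)_0$ has degree at most one and coefficients of order $1/n$.
\end{proof}
Let $\omega$ be an algebraic state on $\B$ and $j,l\ge1$. By Lemma~\ref{lem:corrugation}, the
distribution $b\mapsto\omega([b\,t^{2l}]_j)$ is nonnegative on squares of real functions, hence on
strictly positive functions. It is therefore a finite positive Borel measure $\mu_{j,l}$ on $V$.
\begin{definition}
  Write $\mu_j:=\mu_{j,1}$. The \emph{capacity} of the algebraic state $\omega$ on $\B$ is
  \begin{equation*}
    \capa(\omega):=\inf\Big\{\,\sum\nolimits_{j=1}^N\int_V(\partial_j\theta)^2\D\mu_j \;\Big|\;
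    \theta\in C^\infty(V,\RR),\ \theta(x_-)=0,\ \theta(x_+)=1\,\Big\}\,.
  \end{equation*}
\end{definition}
\begin{theorem} \label{thm:capacity}
  Let $\omega$ be an algebraic state on $\B$ and let $F\in\B_\Herm$ be nonnegative under all
  algebraic characters. Then
  \begin{equation*}
    \omega(F)\ge-\pi^2\,\capa(\omega)\,\max\nolimits_V F_V\,.
  \end{equation*}
  In particular, $\omega$ is a moment functional if $\capa(\omega)=0$.
\end{theorem}
\begin{proof}
  Evaluations of components are characters, so all components of $F$ are pointwise nonnegative.
  Choose $n\in\NN$ such that $2n$ exceeds their degrees in $t$. It is enough to prove the estimate
  for $F+\epsilon\,(\Unit+\sum_{j\ge1}[t^{2n}]_j)$ with $\epsilon>0$. So we may assume that all
  components are strictly positive and that $F_1,\dots,F_N$ have leading term $\epsilon t^{2n}$.
  Write $a=F_V$.

  For $j\ge1$ and $x\in V$, the polynomial $F_j(x,\cdot)$ has $n$ zeros in the lower half-plane and
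  none on the real line. The monic polynomial with these $n$ zeros depends smoothly on $x$, because
  their power sums are contour integrals. Multiply it by $\sqrt\epsilon$ and by the phase that makes
  its value at $t=0$ positive, and call the real and imaginary parts of the result $p_j$ and $q_j$.
  Then
  \begin{equation*}
    F_j=p_j^2+q_j^2\,,\qquad p_j(x,0)=\sqrt{a(x)}\,,\qquad q_j(x,0)=0\,.
  \end{equation*}
  Modulo $t^2$ we get $p_j^2\equiv a+t\,\partial_ja$, hence $p_j\equiv\sqrt a+t\,\partial_j\sqrt a$.
  Similarly, $F_0=Q^*Q$ for some $Q\in\CC[t]$ with $Q(-1)=\sqrt{a(x_-)}$ and
  $Q(1)=\E^{\I\alpha}\sqrt{a(x_+)}$, where $\alpha\in[-\pi,\pi]$.

  Let $\theta$ be as in the definition of the capacity. Then
  \begin{equation*}
    P_V=\E^{\I\alpha\theta}\sqrt a\,,\qquad P_0=Q\,,\qquad
    P_j=\E^{\I\alpha\theta}\big(p_j+\I\alpha\,t\sqrt a\;\partial_j\theta\big)
  \end{equation*}
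  fulfil \eqref{eq:glue} and define an element $P\in\B^\infty$. Comparing components shows that
  \begin{equation*}
    F=P^*P+\sum\nolimits_{j=1}^N[q_j^2]_j-\alpha^2\sum\nolimits_{j=1}^N\big[a\,(\partial_j\theta)^2\,t^2\big]_j\,.
  \end{equation*}
  By Lemmas~\ref{lem:extension} and \ref{lem:corrugation}, this yields
  $\omega(F)\ge-\pi^2\sum_j\int a\,(\partial_j\theta)^2\D\mu_j$, and the estimate follows.
  The last statement is due to Haviland's theorem.
\end{proof}
The measures $\mu_j$ can be controlled by one equation and one inequality. Let
$e_1,\dots,e_N,\delta\in\Trig_\Herm$, where $\delta$ does not depend on $x_N$, and put
\begin{equation} \label{eq:kg}
  E_j:=\{e_j=0\}\subseteq V\,,\qquad
  k:=\sum\nolimits_{j=1}^N[e_j^2\,t^2]_j\,,\qquad
  g:=\big[t^2(\delta^2t^2-1)\big]_N\,.
\end{equation}
\begin{lemma} \label{lem:decay}
  If $\omega$ is an algebraic state on $\B/(k)$, then $\mu_j$ is supported on $E_j$ for all $j\ge1$.
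  If $\omega$ is a state of $(\B/(k),g)$, then also $\int\delta^{-2n}\D\mu_N<\infty$ for all $n\in\NN$.
\end{lemma}
\begin{proof}
  The first statement follows from $0=\omega(k)=\sum_j\int e_j^2\D\mu_j$. For the second one, let
  $b\in C^\infty(V,\RR)$ be independent of $x_N$. Then
  \begin{equation*}
    \int b^2\D\mu_{N,l+1}\le\int\delta^2b^2\D\mu_{N,l+2}\qquad\text{for all }l\in\NN_0\,.
  \end{equation*}
  For $l=0$ this is $\omega(g\,\hat b^2)\ge0$, because $\hat b_N=b$. For $l\ge1$ it is the limit of
  $\omega(g\,Q_m^*Q_m)\ge0$, with $Q_m$ from Lemma~\ref{lem:corrugation} for $q=b\,t^l$.
  Applying this with $b=\delta^l(\delta^2+\epsilon)^{-n/2}$ for $l=0,\dots,n-1$ gives
  $\int(\delta^2+\epsilon)^{-n}\D\mu_N\le\mu_{N,n+1}(V)$. Now let $\epsilon\to0$.
\end{proof}
For the opposite direction we need measures on the line that are small in low degrees but still
control a given functional:
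\begin{lemma} \label{lem:boas}
  Let $n\in\NN_0$ and $0<\eta\le1$, and let $\Lambda$ be a linear functional on $\CC[t]$ that
  vanishes on the polynomials of degree at most $n$. Then there is a positive measure $\sigma$ on
  $[1,\infty[$ with finite moments of all orders such that $\int t^{2n}\D\sigma\le\eta$ and
  $\abs{\Lambda(p)}^2\le\int\abs{p}^2\D\sigma$ for all $p\in\CC[t]$.
\end{lemma}
\begin{proof}
  We construct finitely supported complex measures $\psi_i$ for $i>n$ recursively. Let $\psi_i$ be
  the multiple of the $i$-th finite difference at the points $R,2R,\dots,(i+1)R$ for which
  $\sum_{l=n+1}^{i}\int t^i\D\psi_l=\Lambda(t^i)$. It annihilates all polynomials of degree less than
  $i$, and its weights are of order $R^{-i}$. So we can choose $R\ge1$ such that
  $\int t^{i-1}\D\abs{\psi_i}\le2^{-i}\eta$. Then $\kappa=\sum_i\abs{\psi_i}$ has finite moments of
  all orders, $\int t^n\D\kappa\le\eta$, and $\abs{\Lambda(p)}\le\int\abs{p}\D\kappa$ for all $p$.
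  By the Cauchy--Schwarz inequality, $\sigma=t^{-n}\kappa$ has the required properties.
\end{proof}
\begin{proposition} \label{prop:badstate}
  Let $\nu_1,\dots,\nu_N$ be finite positive measures on $E_1,\dots,E_N$ such that
  \begin{equation} \label{eq:path}
    \abs{a(x_+)-a(x_-)}\le\sum\nolimits_{j=1}^N\int\abs{\partial_ja}\D\nu_j\qquad\text{for all }a\in\Trig\,.
  \end{equation}
  Then there is an algebraic state $\omega$ on $\B/(k)$ with $\omega(f)<0$. If in addition
  $0<\delta\le1$ holds $\nu_N$-almost everywhere and $\int\delta^{-n}\D\nu_N<\infty$ for all
  $n\in\NN$, then $\omega$ can be chosen as a state of $(\B/(k),g)$.
\end{proposition}
\begin{proof}
  Put $d_j=1$ for $j<N$. Put $d_N=\delta$ if the additional assumption holds, and $d_N=1$ otherwise.
  Let $L=\sum_j\nu_j(V)$ and $\eta=(L^2+2)^{-1}$. Lemma~\ref{lem:boas} yields a measure $\sigma$ for
  $n=0$ and $\Lambda(p)=p'(0)$, and a measure $\tau$ for $n=1$ and $\Lambda(p)=p(1)+p(-1)-2p(0)$.
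  Define
  \begin{align*}
    \omega_1(F)&=L\sum\nolimits_{j=1}^N\iint F_j\big(x,t/d_j(x)\big)\D\sigma(t)\D\nu_j(x)\,,\\
    \omega_2(F)&=2\int F_0\D\tau+8F_0(0)\,,\\
    \omega(F)&=\omega_1(F)+\omega_2(F)-2F_0(1)-2F_0(-1)\,.
  \end{align*}
  All integrals converge absolutely. Let $P\in\B$. The derivative of $t\mapsto P_j(x,t/d_j(x))$ at
  $0$ is $\partial_jP_V(x)/d_j(x)$. So the Cauchy--Schwarz inequality and \eqref{eq:path} give
  \begin{equation*}
    \omega_1(P^*P)\ge L\sum\nolimits_j\int\abs{\partial_jP_V}^2\D\nu_j\ge\abs{P_0(1)-P_0(-1)}^2\,.
  \end{equation*}
  Moreover,
  \begin{equation*}
    \omega_2(P^*P)\ge2\abs{P_0(1)+P_0(-1)-2P_0(0)}^2+8\abs{P_0(0)}^2\ge\abs{P_0(1)+P_0(-1)}^2\,.
  \end{equation*}
  Hence $\omega(P^*P)\ge0$ by the parallelogram identity. On the other hand,
  $\omega(f)\le L^2\eta+2\eta-4<0$. In particular $\omega\neq0$, so $\omega(\Unit)>0$ and $\omega$
  can be normalized. It vanishes on $(k)$, because $k_0=0$ and $k_j$ vanishes over $E_j$. Finally,
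  if $d_N=\delta$, then $\omega(gP^*P)=\omega_1(gP^*P)\ge0$, because $\sigma$ is supported on
  $[1,\infty[$.
\end{proof}

\section{Affine machines}
\label{sec:machines}
We now choose the sets $E_j$ such that the paths from $x_+$ to $x_-$ which move in direction $j$
only inside $E_j$ have to follow the computations of a machine.
\begin{definition} \label{def:machine}
  An \emph{affine machine} is a finite list of \emph{instructions} $(J_i,\Phi_i,a_i,b_i)$ for
  $i=1,\dots,M$. Here $J_i\subseteq[0,1]^6$ is a product of closed intervals, which may be points,
  $\Phi_i$ is an invertible affine map of $\RR^6$, and $a_i,b_i\in\{\frac12,1\}$. The sets
  $\Phi_i(J_i)$ are required to be pairwise disjoint subsets of $[0,1]^6\setminus\{0\}$.

  A \emph{run} is a finite or infinite sequence $i_1,i_2,\dots$ for which the points $\xi^0=0$ and
  $\xi^m=\Phi_{i_m}(\xi^{m-1})$ fulfil $\xi^{m-1}\in J_{i_m}$ for all $m$. Its \emph{scales} are
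  defined by $r_0=c_0=\delta_0=1$ and
  \begin{equation*}
    r_m=a_{i_m}r_{m-1}\,,\qquad c_m=b_{i_m}c_{m-1}\,,\qquad\delta_m=(1-c_{m-1}/2)\,\delta_{m-1}\,.
  \end{equation*}
  Its \emph{configurations} are the points $Y^m=(r_m,\,r_m^2\xi^m,\,c_m,\,\delta_m)\in[0,1]^9$.
\end{definition}
Fix an affine machine. Write the points of $\RR^9$ as $Y=(r,X,c,\delta)$ with $X\in\RR^6$, and
write $r(Y)$ and $\delta(Y)$ for the first and last entry. If $\Phi_i(\xi)=L_i\xi+w_i$ and
$J_i=\prod_l[\alpha_{il},\beta_{il}]$, define
\begin{align*}
  \Psi_i(Y)&:=\big(a_ir,\ a_i^2(L_iX+r^2w_i),\ b_ic,\ (1-c/2)\,\delta\big)\,,\\
  H(Y,Z,U)&:=\prod_{i=1}^M\Big(\abs{Z-\Psi_i(Y)}^2
  +\sum_{l=1}^6\big((X_l-\alpha_{il}r^2)(\beta_{il}r^2-X_l)-U_l^2\big)^2\Big)
\end{align*}
for $Z\in\RR^9$ and $U\in\RR^6$. If $r\neq0$, then $H(Y,Z,U)=0$ has a solution $U$ if and only if
there is an $i$ with $X/r^2\in J_i$ and $Z=\Psi_i(Y)$. In this case there is a solution in $[0,r^2]^6$.

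The finite runs, including the empty one, form a finitely branching rooted tree $\Tree$.
\begin{lemma} \label{lem:tree}
  A finite run is determined by its last configuration, so $\Tree$ can be regarded as a subset of
  $\RR^9$ with root $Y^0$. If $H(Y,Z,U)=0$ and one of $Y,Z$ is in $\Tree$, then both are, and $Z$ is
  a child of $Y$.
\end{lemma}
\begin{proof}
  A configuration determines $\xi^m$. Either $\xi^m=0$ and $m=0$, or $\xi^m$ lies in exactly one of
  the sets $\Phi_i(J_i)$, which determines $i_m$ and $\xi^{m-1}$. This proves the first statement.
  The second one is clear if $Y\in\Tree$. So let $Z=Y^m\in\Tree$, and let the $i$-th factor of
  $H(Y,Z,U)$ vanish. Then $r=r_m/a_i>0$, $X/r^2\in J_i$ and $\xi^m=\Phi_i(X/r^2)$. Hence $m\ge1$ and
  $i=i_m$. Now $\Psi_i(Y)=\Psi_i(Y^{m-1})$ implies $Y=Y^{m-1}$, because $L_i$ is invertible and
  $1-c_{m-1}/2\neq0$.
\end{proof}
From now on $N=25$. Divide the functions $\frac53\sin x_1,\dots,\frac53\sin x_{25}$ on $V$ into four
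blocks $Y,Z,U,S$ of sizes $9,9,6,1$. By the coordinatewise Lipschitz map
$y\mapsto\arcsin(\frac35y)$ we regard the cube $[-1,1]^{25}$ of their values as a subset of $V$. Let
\begin{equation*}
  x_+=(Y^0,0,0,1)\qquad\text{and}\qquad x_-=(0,0,0,0)
\end{equation*}
in this cube. All entries of these points are $0$ or $1$, so the $\E^{\I x_j}$ take the values $1$
or $(4+3\I)/5$ there, and the second part of Lemma~\ref{lem:generators} applies. Define $k$ and $g$ by
\eqref{eq:kg} with $\delta=\delta(Y)$ and
\begin{equation*}
  e_j=\begin{cases}
    S+r(Z)^2 & \text{if $j$ is in the block of $Y$,}\\
    S-r(Y)^2 & \text{if $j$ is in the block of $Z$,}\\
    0 & \text{if $j$ is in the block of $U$,}\\
    H(Y,Z,U)\,H(Z,Y,U) & \text{if $j=N$.}
  \end{cases}
\end{equation*}
Note that $\B$, $f$ and $g$ do not depend on the machine.
\begin{proposition} \label{prop:runs}
  For every affine machine the following holds:
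  \begin{enumerate}
    \item[(i)] $(\B/(k),g)$ has the moment property if and only if there is no infinite run with
      $\sum_mr_m^2\,\delta_m^{-n}<\infty$ for all $n\in\NN_0$.
    \item[(ii)] $(\B/(k),0)$ has the moment property if and only if there is no infinite run with
      $\sum_mr_m^2<\infty$.
  \end{enumerate}
  In both cases, if the moment property fails, then some state is negative on $f$.
\end{proposition}
\begin{proof}
  Assume first that such a run exists, and choose $U^m\in[0,r_m^2]^6$ with $H(Y^m,Y^{m+1},U^m)=0$.
  We construct a path in the cube that starts at $x_+$ and changes one coordinate at a time.
  For even $m\ge0$, step $m$ begins at a point with $Y=Y^m$ and $S=r_m^2$. It moves $Z$ to $Y^{m+1}$,
  then $U$ to $U^m$, and then $S$ to $-r_{m+1}^2$. For odd $m$, it begins at a point with $Z=Y^m$ and
  $S=-r_m^2$. It moves $Y$ to $Y^{m+1}$, then $U$ to $U^m$, and then $S$ to $r_{m+1}^2$. Every segment
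  in direction $j$ is contained in $E_j$.

  Up to a constant factor, the length of step $m\ge1$ is at most $\abs{Y^{m+1}-Y^{m-1}}+r_{m-1}^2$.
  These numbers are summable, because the three scales are monotone and the other entries of $Y^m$
  are at most $r_m^2$. So the path converges to a point $(Y^\infty,Y^\infty,0,0)$ with
  $r(Y^\infty)=0$. From there we move first $Z$ and then $Y$ to $0$. These last segments are again
  contained in the corresponding sets $E_j$, and they end at $x_-$.

  Let $\nu_j$ be the sum of the arc length measures of the segments in direction $j$. Then
  \eqref{eq:path} holds by the fundamental theorem of calculus and the continuity of $a$ at the limit
  point. The segment in direction $N$ of step $m$ has length at most a constant times $r_m^2$, and
  $\delta_m/2\le\delta\le1$ on it. So in case (i), all integrals $\int\delta^{-n}\D\nu_N$ are finite.
  In both cases Proposition~\ref{prop:badstate} yields a state with $\omega(f)<0$, which is not a
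  moment functional.

  Now assume that no such run exists, and let $\omega$ be a state. By Theorem~\ref{thm:capacity} it is
  enough to show that $\capa(\omega)=0$. Let $\varphi\in C^\infty(\RR^9,\RR)$ fulfil $\varphi(Y^0)=1$
  and vanish on $\{r<r_*\}$ for some $r_*>0$. Define
  \begin{equation*}
    \theta=\frac{\big(r(Z)^2+S\big)\,\varphi(Y)+\big(r(Y)^2-S\big)\,\varphi(Z)}{r(Y)^2+r(Z)^2}\,.
  \end{equation*}
  The numerator vanishes near the zeros of the denominator, so $\theta$ extends by zero to a smooth
  function on $V$. It does not depend on $U$, it equals $\varphi(Y)$ where $S=r(Y)^2$, and it equals
  $\varphi(Z)$ where $S=-r(Z)^2$. Hence $\theta(x_+)=1$ and $\theta(x_-)=0$, and $\partial_j\theta$
  vanishes on $E_j$ for all $j<N$. As $(\partial_NS)^2\le3$, Lemma~\ref{lem:decay} gives
  \begin{equation} \label{eq:energy}
    \capa(\omega)\le3\int_{E_N}\bigg(\frac{\varphi(Y)-\varphi(Z)}{r(Y)^2+r(Z)^2}\bigg)^2\D\mu_N\,,
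  \end{equation}
  where the integrand is zero if $r(Y)=r(Z)=0$.

  A function $\varphi$ on $\RR^9$ with $\varphi(Y^0)=1$ that vanishes outside a finite subset of
  $\Tree$ is a bounded pointwise limit of smooth functions as above, with a common $r_*$. By dominated
  convergence, \eqref{eq:energy} also holds for such a $\varphi$. For
  $y\in\Tree'=\Tree\setminus\{Y^0\}$, let $\bar y$ be the parent of $y$, and let $u(y)$ be the
  $\mu_N$-measure of the set of points of $V$ at which $\{Y,Z\}=\{y,\bar y\}$. These sets are pairwise
  disjoint, and by Lemma~\ref{lem:tree} the integrand vanishes on the rest of $E_N$. Thus
  \begin{equation} \label{eq:treeenergy}
    \capa(\omega)\le3\sum\nolimits_{y\in\Tree'}u(y)\,\bigg(\frac{\varphi(y)-\varphi(\bar y)}{r(y)^2}\bigg)^2\,.
  \end{equation}

  Next we choose a weight $W\colon\Tree'\to\,]0,\infty[$ with $\sum_yu(y)W(y)^2<\infty$ such that
  $\sum_{m\ge1}r_m^2W(Y^m)=\infty$ for every infinite run. In case (ii), $W=1$ will do. In case (i),
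  Lemma~\ref{lem:decay} and $\delta(\bar y)\le2\delta(y)$ show that
  $C_n^2:=\sum_yu(y)\,\delta(y)^{-2n}$ is finite for all $n\in\NN_0$, and we take
  \begin{equation*}
    W(y)=\sum_{n=0}^\infty\frac{\delta(y)^{-n}}{n!\,(1+C_n)}\,.
  \end{equation*}
  The first requirement holds by Minkowski's inequality. The second one holds because for every
  infinite run, $\sum_mr_m^2\delta_m^{-n}$ diverges for some $n$.

  Give the edge between $y$ and $\bar y$ the length $r(y)^2W(y)$, and let $D(y)$ be the distance of
  $y\in\Tree$ from the root. For $R>0$, the subtree $\{D<R\}$ has no infinite branch, so it is finite
  by K\H{o}nig's lemma. Hence \eqref{eq:treeenergy} applies to $\varphi=\max\{0,1-D/R\}$ and gives
  $\capa(\omega)\le3R^{-2}\sum_yu(y)W(y)^2$. Letting $R\to\infty$ finishes the proof.
\end{proof}
It remains to program these machines. By a \emph{program} we mean a nondeterministic Turing machine
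with an initially blank work tape and with two streams of binary digits, the \emph{input} and the
\emph{oracle}. A transition either acts on the work tape or consumes the next digit of one stream,
and it carries two labels $a,b\in\{\frac12,1\}$. For $o\in\{0,1\}^\NN$ write $\bar o=\sum_n2o_n3^{-n}$.
\begin{lemma} \label{lem:program}
  Given a program, $\lambda\in[0,1]$ and $o\in\{0,1\}^\NN$, there is an affine machine with the
  following properties. Every nonempty run begins with instruction $1$, and $(a_1,b_1)=(\frac12,1)$.
  Its continuations correspond, with the same labels, to the computations of the program with oracle
  $o$ and with a binary expansion of $\lambda$ as input. All data of the machine are rational and
  independent of $\lambda$ and $o$, except for two entries of $w_1$, which are $\lambda$ and $\bar o$.
\end{lemma}
\begin{proof}
  The first coordinate of $\xi$ holds the control state, coded by a rational number in $]0,1]$ and
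  changed by translations. Let $\{0,\dots,p\}$ with $p\ge1$ be the work alphabet, where $0$ is the
  blank, and put $B=2p+1$. The second and third coordinate hold the two halves of the tape, a half
  $(s_1,s_2,\dots)$ being coded by $\sum_n2s_nB^{-n}$. Its first symbol is $s$ if and only if the code
  lies in $[2s/B,(2s+1)/B]$. This symbol is removed by $y\mapsto By-2s$, and a symbol $s$ is put in
  front by the inverse map. So a transition on the work tape is given by finitely many instructions,
  at most one for each pair of first symbols.

  The fourth coordinate holds the unread input. The digit $s$ is consumed by $y\mapsto2y-s$ on
  $[s/2,(s+1)/2]$. Starting from $\lambda$, the digit sequences that can be consumed are precisely
  the binary expansions of $\lambda$ and their initial parts. The fifth coordinate holds the unread
  oracle, and the digit $s$ is consumed by $y\mapsto3y-2s$ on $[2s/3,(2s+1)/3]$. Instruction $1$ has
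  $J_1=\{0\}$ and adds $(q,0,0,\lambda,\bar o)$ to the first five coordinates, where $q$ codes the
  initial state. Finally, instruction $i$ acts on the sixth coordinate by $y\mapsto(y+2i)/(2M+1)$.
  This makes the sets $\Phi_i(J_i)$ pairwise disjoint and keeps them away from $0$.
\end{proof}

\section{Families of \texorpdfstring{$^*$}{*}-algebras}
\label{sec:main}
Let $v=(v_1,\dots,v_{151})$. For $h\in\RR[v,\lambda]$ write $h_\lambda=h(\cdot,\lambda)$.
\begin{theorem} \label{thm:main}
  There are $f,g\in\ZZ[v]$ such that the following holds for every $P\subseteq[0,1]$:
  \begin{enumerate}
    \item[(i)] $P$ is coanalytic if and only if there is an $h\in\RR[v,\lambda]$ with
      \begin{equation*}
        P=\big\{\,\lambda\in[0,1]\;\big|\;(\A_{h_\lambda},g)\text{ has the moment property}\,\big\}\,.
      \end{equation*}
      In this case $h$ can be chosen such that $P$ is also the set of those $\lambda\in[0,1]$ for
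      which all states of $(\A_{h_\lambda},g)$ are nonnegative on $f$.
    \item[(ii)] If $P$ is a $G_\delta$-set, then there is an $h\in\RR[v,\lambda]$ with
      \begin{equation*}
        P=\big\{\,\lambda\in[0,1]\;\big|\;\text{every pure algebraic state on }\A_{h_\lambda}\text{ is a character}\,\big\}\,.
      \end{equation*}
  \end{enumerate}
  If $P$ is $\Pi^1_1$ in (i), or $\Pi^0_2$ in (ii),  then $h$ can be chosen with integer coefficients.
\end{theorem}
\begin{proof}
  Every set of the form in (i) is coanalytic by Proposition~\ref{prop:upper}. For the other
  statements, let $\mathcal{W}\subseteq\{0,1\}^\NN$ be the set of all binary expansions of points of
  $[0,1]\setminus P$.

  Let $P$ be coanalytic. Then $\mathcal{W}$ is analytic, so there is a tree $\mathsf{T}$ on
  $\{0,1\}\times\NN$ such that $\alpha\in\mathcal{W}$ if and only if there is a $\beta\in\NN^\NN$ with
  $(\alpha|n,\beta|n)\in\mathsf{T}$ for all $n$, see \cite[Section~25]{kechris}. Let the oracle $o$ code
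  $\mathsf{T}$, and consider the following program. In round $n=1,2,\dots$ it reads the input digit
  $\alpha_n$, guesses $\beta_n$ by a nondeterministic loop, and tests whether
  $(\alpha|n,\beta|n)\in\mathsf{T}$. If not, it stops. Otherwise it ends the round with one transition
  labelled $b=\frac12$. All other transitions have $b=1$, and all transitions have $a=\frac12$.

  For an infinite run of the corresponding affine machine, $r_m=2^{-m}$. If the run completes
  infinitely many rounds, then $c_m\to0$, hence $\delta_m^{1/m}\to1$, and $\sum_mr_m^2\delta_m^{-n}$
  converges for all $n$. Otherwise $c_m\ge c$ for some $c>0$, hence $\delta_m\le(1-c/2)^m$, and the
  series diverges for large $n$. A run of the first kind exists if and only if some binary expansion
  of $\lambda$ is in $\mathcal{W}$. So by Proposition~\ref{prop:runs}, $(\B/(k),g)$ has the moment
  property if $\lambda\in P$, and it has a state that is negative on $f$ if $\lambda\notin P$.

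  Let $P$ be a $G_\delta$-set. Then $\mathcal{W}$ is a countable union of closed sets, so there are
  binary trees $\mathsf{T}_1,\mathsf{T}_2,\dots$ such that $\alpha\in\mathcal{W}$ if and only if there
  is an $l$ with $\alpha|n\in\mathsf{T}_l$ for all $n$. Let $o$ code these trees. The program first
  guesses $l$, using only transitions with $a=1$. Then it uses only transitions with $a=\frac12$ to read
  $\alpha$ and to test $\alpha|n\in\mathsf{T}_l$ for $n=1,2,\dots$, and it stops if a test fails.
  All transitions have $b=1$. An infinite run fulfils $\sum_mr_m^2<\infty$ if and only if it reaches the
  second phase, and such a run exists if and only if $\lambda\notin P$. By
  Propositions~\ref{prop:runs} and \ref{prop:pure}, all pure algebraic states on $\B/(k)$ are characters
  if and only if $\lambda\in P$.

  Finally, $\B=\CC[v]/(p_1,\dots,p_s)$ with $p_i\in\QQ[v]$ by Lemma~\ref{lem:generators}, because
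  $6N+1=151$. After multiplication with positive integers, $f$ and $g$ are represented by integer
  polynomials. By Lemma~\ref{lem:program}, $k$ is represented by $\tilde k(v,\lambda,\bar o)$ for a
  rational polynomial $\tilde k$ that depends only on the program. Put
  \begin{equation*}
    h=p_1^2+\dots+p_s^2+\tilde k(v,\lambda,\bar o)^2\,.
  \end{equation*}
  As noted in Section~\ref{sec:defs}, $\A_{h_\lambda}$ and $\B/(k)$ have the same algebraic states and
  the same moment functionals. This proves (i) and (ii). If $P$ is $\Pi^1_1$ or $\Pi^0_2$, respectively,
  then the trees can be taken to be (uniformly) computable \cite{moschovakis}. The programs then work
  with $\bar o=0$, and a multiple of $h$ has integer coefficients.
\end{proof}
\begin{corollary} \label{cor:complete}
  \leavevmode
  \begin{enumerate}
    \item[(i)] There is a $D\in\NN$ such that the polynomials $h\in\RR[v]$ of degree at most $D$ for
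      which $(\A_h,g)$ has the moment property do not form a Borel set.
    \item[(ii)] The set of $h\in\ZZ[v]$ for which $(\A_h,g)$ has the moment property is
      $\Pi^1_1$-complete. In particular, it is not definable in first-order arithmetic.
    \item[(iii)] The set of $h\in\ZZ[v]$ for which all pure algebraic states on $\A_h$ are characters
      is $\Pi^0_2$-hard. So neither this set nor its complement is recursively enumerable.
  \end{enumerate}
  With one more variable, (ii) and (iii) remain true if $h$ is required to be irreducible over $\CC$
  and to define a smooth complex hypersurface.
\end{corollary}
\begin{proof}
  For (i), take a coanalytic $P$ that is not Borel. For (ii) and (iii), take
  $P=[0,1]\setminus\{1/n\mid n\in\NN\setminus O\}$, where $O\subseteq\NN$ is $\Pi^1_1$-complete or
  $\Pi^0_2$-complete. Then $P$ is in the same class as $O$, and $n\mapsto h_{1/n}$, with denominators
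  cleared, is a reduction. The upper bound in (ii) is Proposition~\ref{prop:upper}.

  For the last statement we use the fibre theorem \cite[Theorem~3]{schm2017}: if $\A$ is finitely
  generated and $b_1,\dots,b_m\in\A_\Herm$ are bounded on the set $K$ of algebraic characters with
  $\chi(g)\ge0$, then $(\A,g)$ has the moment property if and only if, for every $\chi\in K$, its
  quotient by the ideal generated by all $b_i-\chi(b_i)$ has it.

  Let $h$ be one of the polynomials produced by the reductions. It is not constant, and it has a real
  zero at which $g$ vanishes, given by $F\mapsto F_V(x_-)$. The polynomial $G=(1+\abs{v}^2)\,h^2$ has
  finitely many complex critical values, and a $c\in\NN$ that is not one of them can be computed by
  elimination. Then $h'=w^2+G-c$, with a new variable $w$, defines a smooth hypersurface. It is
  irreducible, because otherwise $c-G$ would be a square and $c$ a critical value. The polynomials
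  $w$, $h$ and $v_ih$ are bounded on the real zeros of $h'$. The corresponding quotients of $\A_{h'}$
  are isomorphic to $\A_h$ if $\chi(h)=0$, and to $\CC$ otherwise. So $(\A_{h'},g)$ has the moment
  property if and only if $(\A_h,g)$ has it, and the same holds with $0$ in place of $g$.
\end{proof}
For the next two corollaries, fix a $\Pi^1_1$-set $P$ that is not Borel, and an
$h\in\ZZ[v,\lambda]$ that has both properties in Theorem~\ref{thm:main}~(i). A growth condition like
the one in \cite{schoetz1} can ensure that a state is well-behaved. Beyond such conditions, there is no
rate of growth at which a failure of the moment property has to become visible:
\begin{corollary} \label{cor:growth}
  For every sequence $(M_n)_{n\in\NN}$ of positive numbers there is a $\lambda\in[0,1]$ such that
  $(\A_{h_\lambda},g)$ does not have the moment property, although each of its states that fulfils
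  \begin{equation*}
    \omega\big((1+\abs{v}^2)^n\big)\le C^nM_n\qquad\text{for some }C\in\NN\text{ and all }n\in\NN
  \end{equation*}
  is a moment functional.
\end{corollary}
\begin{proof}
  Regard states as functionals on $\CC[v]$. For fixed $C$, the pairs $(\lambda,\omega)$ of a
  $\lambda\in[0,1]$ and a state $\omega$ of $(\A_{h_\lambda},g)$ with these bounds form a compact
  metrizable space. By Haviland's theorem, the pairs for which $\omega$ is not a moment functional form
  an open, hence $\sigma$-compact subset. The union over all $C$ of the projections of these subsets is a
  $\sigma$-compact subset of $[0,1]\setminus P$. It is a proper subset because $P$ is not Borel.
\end{proof}
Let $T_\lambda\subseteq\RR[v]$ be the preordering generated by $g$ and $\pm h_\lambda$. Its closure
$\overline{T_\lambda}$ in the finest locally convex topology consists of the polynomials on which all
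states of $(\A_{h_\lambda},g)$ are nonnegative, so it describes the positive elements of the associated
abstract $O^*$-algebra. The \emph{sequential closure} of a convex cone $T\subseteq\RR[v]$ is
\begin{equation*}
  T^\ddagger=\big\{\,a\in\RR[v]\;\big|\;\text{there is a }b\in\RR[v]\text{ with }a+\epsilon b\in T\text{ for all }\epsilon>0\,\big\}\,.
\end{equation*}
Define $T^{(0)}=T$ and $T^{(\gamma+1)}=(T^{(\gamma)})^\ddagger$, and take unions at limit ordinals.
Netzer \cite{netzer} found a finitely generated preordering with $T^{(1)}\neq\overline{T}$.
\begin{corollary} \label{cor:ordinal}
  For every countable ordinal $\gamma$ there is a $\lambda\in[0,1]$ with
  $f\in\overline{T_\lambda}\setminus T_\lambda^{(\gamma)}$.
\end{corollary}
\begin{proof}
  For every $b\in\RR[v]$ there are $C,n\in\NN$ such that $C(1+\abs{v}^2)^n-b$ is a sum of squares. So
  if $T$ contains all sums of squares, then $a\in T^\ddagger$ if and only if there is an $n\in\NN$ with
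  $a+(1+\abs{v}^2)^n/l\in T$ for all $l\in\NN$. For every $a\in\RR[v]$, the set
  $\{\lambda\in[0,1]\mid a\in T_\lambda\}$ is a countable union of semialgebraic sets. By transfinite
  induction, $\{\lambda\in[0,1]\mid a\in T_\lambda^{(\gamma)}\}$ is Borel for all $a$ and all countable
  $\gamma$. For $a=f$ this set is contained in $P=\{\lambda\in[0,1]\mid f\in\overline{T_\lambda}\}$,
  which is not Borel.
\end{proof}
\begin{example} \label{ex:cantor}
  The Cantor set and its complement in $[0,1]$ are both $\Pi^0_2$. So there is an integer polynomial
  $h$ such that, for $\lambda\in[0,1]$, the algebra $\A_{h_\lambda}$ has a pure algebraic state that is
  not a character if and only if $\lambda$ is in the Cantor set. For another integer polynomial this
  happens if and only if $\lambda$ is not in the Cantor set, and for a third one if and only if
  $\lambda=1/\pi$.

  A countable union of semialgebraic subsets of $\RR$ is countable or contains an interval, so the Cantor
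  set is not such a union. Hence neither the coincidence of pure states and characters nor its failure is
  equivalent to the existence of data which, in each degree, are described by a semialgebraic condition.
  This rules out, for example, a characterization by a list of forbidden curves of such a kind.
\end{example}
The inequality $g\ge0$ enters the proof only by forcing $\mu_N$ to decay faster than every power of
$\delta$, and it is this decay that leads beyond the Borel sets. The representing measures obtained from
Theorem~\ref{thm:capacity} need not be supported on $\{g\ge0\}$. For the strong moment property, and for
the coincidence of pure algebraic states and characters, we therefore only have the lower bound from
Theorem~\ref{thm:main}~(ii). It would be interesting to know whether this bound is sharp.

\end{document}
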